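\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Gal}{\operatorname{Gal}(\Qbar/\Q)}
\newcommand{\KKK}{\mathcal K}
\newcommand{\VVV}{\mathcal V}
\newcommand{\Lie}{\mathfrak g}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Conjugate varieties and their birational models]
{On simply connected conjugate varieties with no homeomorphic birational models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct threefolds whose transcendental lattices can be read from the cohomology ring of every stably birational model. It follows that each element of $\Gal$, other than the identity and the complex conjugation, carries some simply connected threefold to a conjugate such that no smooth projective models of the two, even stable ones, are homotopy equivalent.
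\end{abstract}

\maketitle

\section{Introduction}
Throughout, a \emph{variety} is a smooth connected complex projective variety. We regard $\Qbar$ as a subfield of $\C$, and write $X^\sigma$ for the conjugate by $\sigma\in\Gal$ of a variety $X$ defined over $\Qbar$.

\begin{definition}
A variety $X'$ is a \emph{stable model} of $X$ if $X'\times\P^s$ and $X\times\P^{s'}$ are birational for some $s,s'\ge0$.
\end{definition}

Serre~\cite{Serre} discovered that $X$ and $X^\sigma$ can have different fundamental groups. By the work of Bauer, Catanese and Grunewald~\cite{BCG} and of Gonz\'alez-Diez and Jaikin-Zapirain~\cite{GJ}, this happens for every $\sigma$ except the identity and the complex conjugation. All stable models of a variety have the same fundamental group. In these examples, therefore, the difference cannot be removed by a change of models.

Non-homeomorphic conjugate varieties with isomorphic fundamental groups were found by Abelson~\cite{Abelson} and Charles~\cite{Charles}. Simply connected ones are due to Schreieder~\cite{Schreieder}, who obtained examples in every birational class of dimension at least $10$ by blowing up. Here the difference is created by the choice of the model; it occurs, for instance, among rational varieties.

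In this paper, we show that the difference can persist on all models of a simply connected variety, and that it then detects the whole Galois group, up to the complex conjugation.

\begin{theorem}\label{thm:intro}
For every number field $F\subset\Qbar$, there is a threefold $X$ defined over $\Qbar$ with the following properties.
\begin{itemize}
\item[(i)] All conjugates of $X$ are simply connected.
\item[(ii)] Let $\sigma,\tau\in\Gal$. If a stable model of $X^\sigma$ and a stable model of $X^\tau$ have isomorphic integral cohomology rings, then the embeddings $\sigma|F$ and $\tau|F$ are equal or complex conjugate.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:intro}
Suppose that $\sigma\in\Gal$ is neither the identity nor the complex conjugation. In each dimension $n\ge3$, there is a variety $X$ over $\Qbar$ such that $X$ and $X^\sigma$ are simply connected, and no stable model of $X$ is homotopy equivalent to a stable model of $X^\sigma$.
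\end{corollary}

Both restrictions are necessary. The complex conjugation is a homeomorphism, and conjugate simply connected surfaces are homeomorphic by Freedman's theorem~\cite{Freedman}.

Our starting point is the theorem of Shimada~\cite{Shimada} that the transcendental lattice $T(S)$ of a surface $S$ is a topological invariant of a suitable Zariski open subset. He applied it to singular $K3$ surfaces, whose lattices are positive-definite and change under conjugation. A closed manifold does not in general remember $T(S)$, because its topology does not separate $T(S)$ from the algebraic classes. Blowing up subvarieties can make a piece of the Hodge structure visible in the cohomology ring. This idea is due to Voisin~\cite{Voisin1}, and is used in~\cite{Charles,Schreieder}. In~\cite{Voisin2}, she made her solution of the Kodaira problem independent of the model. Theorem~\ref{thm:intro} is the analogous statement for Serre's problem. The main point of the proof is that, for our threefolds, no model carries algebraic classes that multiply in the same way as the transcendental ones.

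The paper is organized as follows. In \S\ref{sec:inv}, we attach threefolds to certain elliptic surfaces $S$, and recover $T(S)$ from any of their stable models (Theorem~\ref{thm:main}). In \S\ref{sec:ell}, we calculate $T(S)$ for pull-backs of the Legendre family by Belyi maps. In \S\ref{sec:graph}, we show that these lattices remember graphs. In \S\ref{sec:field}, we choose the Belyi map and prove Theorem~\ref{thm:intro}.

\section{An invariant of stable models}\label{sec:inv}
We begin with notation.

For a variety $X$, let $N(X)\subset H^2(X,\Q)$ be the span of the divisor classes. If $\dim X=n\ge2$ and $\omega$ is ample, the form $yy'\omega^{n-2}$ on $N(X)$ is non-degenerate with exactly one positive eigenvalue. We refer to this as the Hodge index theorem. For a simply connected surface $S$, the lattice $T(S)$ is the orthogonal complement of $N(S)$ in $H^2(S,\Z)$. Two lattices are \emph{similar} if they become isomorphic after one of the forms is multiplied by a non-zero rational number. We often omit the symbol of pull-back.

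\begin{definition}
Let $S\to\P^1$ be a simply connected elliptic surface with a section, whose singular fibers are of types $I_\nu$ with $\nu\ge2$. We call $S$ \emph{admissible} if
\begin{itemize}
\item[(a1)] $N(S)$ is spanned by the section and the components of fibers,
\item[(a2)] $T(S)$ is positive-definite of rank $r\ge3$, and
\item[(a3)] $\dim N(S)\ge 2r+3$.
\end{itemize}
\end{definition}

Let $S$ be admissible, and put $T:=T(S)$. By (a2), we have
\begin{equation}\label{eq:type}
T\otimes\C=H^{2,0}(S)\oplus H^{0,2}(S).
\end{equation}
Let $\Gamma_1,\dots,\Gamma_l$ be the components of the singular fibers together with one smooth fiber. Choose $l$ further distinct smooth fibers $\Phi_1,\dots,\Phi_l$, and let $\Phi$ be their class. The diagonal, the surfaces $\Gamma_i\times\Phi_i$ and the surfaces $\Phi_i\times\Gamma_i$ are smooth and pairwise disjoint. Let
$$
Y\to S\times S
$$
be the blowing up along them, with exceptional divisors $E_0$, $E_i$ and $E_i'$, respectively. For $m\in H^2(S,\Q)$, we write $m_1,m_2$ for its pull-backs by the two projections. We fix an ample class $h$ on $S$.

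\begin{definition}
A \emph{threefold associated with $S$} is a smooth ample hypersurface $X\subset Y$ that contains no rational curves and has class
$$
a(h_1+h_2)-b\Bigl(E_0+\sum(E_i+E_i')\Bigr)\qquad(a,b>0).
$$
\end{definition}

\begin{lemma}\label{lem:exist}
Such a threefold exists. If $S$ is defined over $\Qbar$, it can be chosen over $\Qbar$.
\end{lemma}
\begin{proof}
The displayed class is ample for $a/b$ large. Brotbek's theorem~\cite{Brotbek} says that a general member of a sufficiently high multiple of an ample line bundle is Kobayashi hyperbolic. Here ``general'' refers to a non-empty Zariski open set, which has $\Qbar$-points if all our choices are made over $\Qbar$.
\end{proof}

We fix $X$, and denote by $f_1,f_2:X\to S$ the projections. The morphism $(f_1,f_2)$ is finite, because the curves contracted by $Y\to S\times S$ are rational. By the Lefschetz hyperplane theorem, $X$ is simply connected and $H^2(X,\Z)=H^2(Y,\Z)$. Hence
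$$
T_X:=f_1^*T\oplus f_2^*T=T\otimes\Z^2
$$
is primitive in $H^2(X,\Z)$, and $H^2(X,\Q)=(T_X\otimes\Q)\oplus N(X)$. By~\eqref{eq:type} and a comparison of Hodge types, the product of any three elements of $T_X$ is zero.

\begin{lemma}\label{lem:X}
{\rm(1)} There is an injective linear map $Q:\operatorname{Sym}^2\Q^2\to H^4(X,\Q)$ such that
$$
(t\otimes v)(t'\otimes w)=(t,t')\,Q(v,w)\qquad(t,t'\in T,\ v,w\in\Q^2).
$$
Its values $Q_{ij}$ on the standard basis satisfy
$$
Q_{11}h_1=Q_{22}h_2=0,\qquad Q_{11}h_2\ne0,\qquad Q_{12}E_0\ne0.
$$
{\rm(2)} Let $N_0\subset N(X)$ be the annihilator of the image of $Q$. If $u\in N_0$ satisfies $uu'u''=0$ for all $u',u''\in N_0$, then $u=0$.
\end{lemma}
\begin{proof}
Let $E$ be the exceptional divisor over a center $Z$ with normal bundle $\mathcal N$. For $y,y',y''\in H^2(S\times S,\Q)$, we have on $Y$
$$
Eyy'y''=0,\qquad E^2yy'=-(yy')|_Z,\qquad E^3y=-y|_Z\cdot c_1(\mathcal N).
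$$
Write $u\in N(X)$ as $m_1+m_2'+c_0E_0+\sum(c_iE_i+c_i'E_i')$ with $m,m'\in N(S)$. The elements of $T_X$ restrict to zero on all centers except the diagonal. Hence we have on $X$
\begin{gather*}
t_1t_1'u=(t,t')\,\bigl(a(m',h)+bc_0\bigr),\qquad
t_2t_2'u=(t,t')\,\bigl(a(m,h)+bc_0\bigr),\\
t_1t_2'u=(t,t')\,bc_0.
\end{gather*}
This proves (1) by Poincar\'e duality. It also shows that $N_0$ is given by $c_0=(m,h)=(m',h)=0$.

Let $u$ be as in (2). For $\gamma\in N(S)$ orthogonal to $h$, the classes $\gamma_1$, $\gamma_2$ and $E_i$ $(i\ge1)$ belong to $N_0$. Therefore
\begin{align*}
0&=uE_i\gamma_1=(\gamma,\Gamma_i)\,\bigl(b(m',\Phi)-ac_i(h,\Phi)\bigr),\\
0&=uE_i\gamma_2=(\gamma,\Phi)\,\bigl((bm-ac_ih,\Gamma_i)+bc_i(\Gamma_i,\Gamma_i)\bigr).
\end{align*}
Neither $\Gamma_i$ nor $\Phi$ is proportional to $h$, so both second factors vanish. The first shows that the $c_i$ have a common value $c$. The second, for the smooth fiber, gives $(bm-ach,\Phi)=0$. Summing it over the components of a singular fiber, which are $(-2)$-curves, we obtain $c=0$. Then $m$ is orthogonal to $h$ and to all $\Gamma_i$, and $m=0$ by (a1). In the same way, $c_i'=0$ and $m'=0$.
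\end{proof}

Now let $X'$ be a stable model of $X$. A rational map from a smooth variety to a projective variety without rational curves is a morphism~\cite[Corollary~1.5]{KM}. Hence $X'\times\P^s\dashrightarrow X$ is a morphism, and it factors through a surjective morphism
$$
\pi:X'\to X.
$$
The generic fiber of $\pi$ is stably rational over $\C(X)$. Thus a general fiber $P$ is connected and simply connected, and $\pi$ has a rational section. If $\Sigma$ is the closure of this section, then $y\mapsto\pi_*(y\cdot[\Sigma])$ is a left inverse of $\pi^*$. Consequently $T_X$ is primitive in $H^2(X',\Z)$. Since $h^{2,0}(X')=h^{2,0}(X)$, we have
\begin{equation}\label{eq:dec}
H^2(X',\Q)=T'\oplus N',\quad\text{where}\quad T':=T_X\otimes\Q,\quad N':=N(X').
\end{equation}
We put $n:=\dim X'$ and $k:=n-3$, and fix very ample classes $\omega$ on $X'$ and $A$ on $X$. For $y\in H^{2i}(X',\Q)$, we write $y\equiv0$ if the product of $y$ with any $n-i$ elements of $N'$ vanishes. For $u\in N(X)$, the number $Q_{ij}u\,\omega^k$ is the product of $Q_{ij}u$ and the degree of $P$. Hence $Q_{11},Q_{12},Q_{22}$ are linearly independent modulo $\equiv$.

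\begin{lemma}\label{lem:key}
Suppose that $e_1,e_2\in N'$ and $\kappa\in\Q$ satisfy
$$
e_ie_j\equiv-\kappa Q_{ij},\qquad e_iQ_{11}\equiv0,\qquad \pi_*(e_i\omega^k)=0\qquad(i,j=1,2).
$$
Then $e_1=e_2=0$.
\end{lemma}
\begin{proof}
First we show that $e_i$ is the class of a $\Q$-divisor $D_i$ whose support is mapped by $\pi$ to a set of dimension at most $1$.

The class $[P]$ is a non-zero multiple of $Q_{11}h_2$, and also of $A^3$. Hence $e_i[P]\omega^{k-1}=0$ if $k\ge1$, and $e_i^2[P]\omega^{k-2}=0$ if $k\ge2$. The Hodge index theorem gives $e_i|_P=0$. As $P$ is simply connected, a line bundle representing a multiple of $e_i$ is trivial on the general fibers. So $e_i$ is the class of a $\Q$-divisor $D_i$ none of whose components dominates $X$. The cycle $\pi_*(D_i\,\omega^k)$ is a well-defined $\Q$-divisor on $X$, with class zero. Subtracting a multiple of its pull-back from $D_i$, we may assume that this cycle is zero.

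If $k=0$, this says that $D_i$ is exceptional, as required. Let $k\ge1$. Take the inverse image of a general curve of class $A^2$, and cut it by $k-1$ general members of $|\omega|$. We get a smooth surface fibered over the curve, with connected fibers. The restriction of $D_i$ to it is supported on fibers, and has self-intersection $-\kappa Q_{ii}A^2\omega^{k-1}=0$. By Zariski's lemma~\cite[III, 8.2]{BHPV}, it is a combination of whole fibers. Its part in each fiber has degree $0$ with respect to $\omega$, so it vanishes. Thus no component of $D_i$ is mapped onto a divisor.

Let $W\subset X'$ be the intersection of $k$ general members of $|\omega|$. It is a smooth threefold, generically finite over $X$. We can write
$$
\pi_*(D_i\cdot D_j\cdot W)=-\sum_C b_C(D_i,D_j)\,C,
$$
where $C$ runs through finitely many curves on $X$. The symmetric form $b_C$ depends only on the components that are mapped onto $C$, and is positive-definite on their span. Indeed, let $H$ be a general member of $|A|$. Its inverse image in $W$ is a smooth surface, generically finite over $H$. The components in question cut out curves, without common components, that are contracted to a chosen point of $H\cap C$. The form $-b_C$ is their intersection form, which is negative-definite by Mumford's theorem~\cite{Mumford}.

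Since $Q_{ii}h_i=0$, we have $\sum b_C(D_i,D_i)\,(C\cdot h_i)=0$. As $h_i$ is nef, every curve $C$ that is the image of a component of $D_i$ is contracted by $f_i$. No curve is contracted by both $f_1$ and $f_2$. Hence $b_C(D_1,D_2)=0$ for all $C$, and so $\kappa\,Q_{12}E_0=0$. Therefore $\kappa=0$.

Now $\sum b_C(D_i,D_i)\,(C\cdot A)=0$, so $D_i$ lies over finitely many points, and $e_iA=0$. With respect to the form $yy'\omega^{n-2}$, the class $e_i$ is isotropic, and is orthogonal to the class $A$ of positive square. The Hodge index theorem gives $e_i=0$.
\end{proof}

Consider the polynomial $y\mapsto y^n$ on $H^2(X',\Q)$ and its Lie algebra
$$
\Lie:=\{\,\xi\in\operatorname{End}H^2(X',\Q)\mid \xi(y)\,y^{n-1}=0\text{ for all }y\,\}.
$$
Let $O(T\otimes\Q)$ act naturally on $T'$ and trivially on $N'$. A product of $n$ elements of $T'\cup N'$ vanishes unless the number of factors from $T'$ is $0$ or $2$. By Lemma~\ref{lem:X}(1), the action therefore preserves $y^n$. In particular, $\mathfrak{so}(T\otimes\Q)\subset\Lie$.

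\begin{proposition}\label{prop:Lie}
Every element of $\Lie$ preserves $T'$ and $N'$.
\end{proposition}
\begin{proof}
The element $-1\in O(T\otimes\Q)$ normalizes $\Lie$. It is thus enough to show that $\xi\in\Lie$ is zero if $\xi(T')\subset N'$ and $\xi(N')\subset T'$. We put $y=x+z$ with $x\in T'$ and $z\in N'$. The terms of degrees $3$ and $1$ in $x$ of $\xi(y)y^{n-1}=0$ give
\begin{gather}
\xi(x)\,x^2\equiv0,\label{eq:three}\\
\xi(x)\,z^{n-1}+(n-1)\,x\,\xi(z)\,z^{n-2}=0.\label{eq:one}
\end{gather}
Fix $t\in T$, and put $e(v):=\xi(t\otimes v)$. Let $\ell(z)\in\Q^2$ be the contraction of $\xi(z)\in T\otimes\Q^2$ with $t$, so that $(t\otimes v)\,\xi(z)=Q(v,\ell(z))$.

Choose $t'\ne0$ orthogonal to $t$. Polarizing~\eqref{eq:three} and evaluating it at $t\otimes v$, $t'\otimes w$, $t'\otimes w'$, we obtain
\begin{equation}\label{eq:eQ}
e(v)\,Q(w,w')\equiv0.
\end{equation}
Let $u\in N'$ be any class with $uQ_{ij}\equiv0$ for all $i,j$. Differentiating~\eqref{eq:one} with respect to $z$ in the direction $u$, we obtain
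\begin{equation}\label{eq:eu}
e(v)\,u\equiv-Q(v,\ell(u)).
\end{equation}

We first take $u\in N_0$, and multiply~\eqref{eq:eu} by $u'\omega^k$ with $u'\in N_0$. This gives $\pi_*(e(v)\omega^k)\,uu'=0$. Since $\pi_*(e(v)\omega^k)\in N_0$ by~\eqref{eq:eQ}, Lemma~\ref{lem:X}(2) shows that $\pi_*(e(v)\omega^k)=0$.

Next we take $u=e(w)$, and find that $Q(v,\ell e(w))$ is symmetric in $v$ and $w$. For the standard basis $v_1,v_2$, this means $v_1\cdot\ell e(v_2)=v_2\cdot\ell e(v_1)$ in $\operatorname{Sym}^2\Q^2$. Hence $\ell\circ e$ is a scalar $\kappa$, and $e(v)e(w)\equiv-\kappa Q(v,w)$.

Lemma~\ref{lem:key} now gives $e=0$. As $t$ was arbitrary, $\xi(T')=0$. By~\eqref{eq:one}, we have $x\,\xi(z)z^{n-2}=0$ for all $x\in T'$. If $z$ is ample, the form $xx'z^{n-2}$ on $T'$ is definite by~\eqref{eq:type} and the Hodge--Riemann relations, and so $\xi(z)=0$. The ample classes span $N'$.
\end{proof}

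The main result of this section is the following.

\begin{theorem}\label{thm:main}
Let $X_1$ and $X_2$ be threefolds associated with admissible surfaces $S_1$ and $S_2$. If a stable model $X'$ of $X_1$ and a stable model $X''$ of $X_2$ have isomorphic graded integral cohomology rings, then $T(S_1)$ and $T(S_2)$ are similar.
\end{theorem}
\begin{proof}
Let $r_i$ be the rank of $T(S_i)$. We may assume $r_1\le r_2$. We identify the two rings. Then $X'$ and $X''$ have the same dimension $n$ and the same Lie algebra $\Lie$, and~\eqref{eq:dec} gives two decompositions
$$
H:=H^2(X',\Q)=T'\oplus N'=T''\oplus N''.
$$
All four subspaces are stable under $\Lie$ by Proposition~\ref{prop:Lie}. Put $M:=T'\cap T''$. The space $T''$ is spanned by the images of the elements of $\mathfrak{so}(T(S_2)\otimes\Q)\subset\Lie$, and hence
$$
T''=M\oplus(T''\cap N').
$$

Suppose that $M=0$. We embed $H^2(S_2,\Q)$ in $H$ by the first projection. Then $T(S_2)\subset N'$. The subspace $N(S_2)\cap N'$ has codimension at most $2r_1$ in $N(S_2)$. By (a3), it contains a plane on which the intersection form of $S_2$ is negative-definite. Since $T(S_2)$ contains a positive-definite plane orthogonal to it, $N'\otimes\R$ contains a totally isotropic plane of $H^2(S_2,\R)$. All products of two elements of this plane vanish. This contradicts the Hodge index theorem on $X'$. Thus $M\ne0$.

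The standard representation of $\mathfrak{so}(T(S_1)\otimes\Q)$ is absolutely irreducible, because $r_1\ge3$. As $M$ is stable under this algebra and $T_{X_1}$ is primitive, we have
$$
M_\Z:=M\cap H^2(X',\Z)=T(S_1)\otimes L
$$
for a non-zero primitive submodule $L\subset\Z^2$. Let $\mathcal F$ be the space of bilinear forms on $M$ spanned by the forms $xx'y_1\cdots y_{n-2}$ with $y_i\in H$. By Lemma~\ref{lem:X}(1) and the independence of the $Q_{ij}$ modulo $\equiv$, it consists of the tensor products of the form of $T(S_1)$ with all rational symmetric forms on $L$.

Choose a non-zero element of $\mathcal F$ of minimal rank. The corresponding form on $L$ has rank $1$, so the quotient of $M_\Z$ by the radical is similar to $T(S_1)$. The same reasoning on $X''$, applied to the same element, shows that this quotient is similar to $T(S_2)$.
\end{proof}

\section{Elliptic surfaces associated with Belyi maps}\label{sec:ell}
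The surfaces in this section are of the kind studied by Shioda~\cite{Shioda}. We calculate their lattices from the homology of an open subset, as in~\cite{Shimada}. The use of tripods for this purpose goes back to Degtyarev~\cite{Degtyarev}.

A \emph{Belyi map} is here a non-constant morphism $\lambda:\P^1\to\P^1$ unramified outside $\lambda^{-1}\{0,1,\infty\}$. The inverse images of the upper and lower half-planes divide the sphere into triangles. We denote this cell decomposition by $\KKK(\lambda)$. Each closed triangle is mapped homeomorphically by $\lambda$, and a vertex with ramification index $e$ has valence $2e$.

Suppose that all poles of $\lambda$ have even order and that $\deg\lambda\ge6$. Let $S_\lambda$ be the relatively minimal elliptic surface
$$
y^2=x(x-1)(x-\lambda(t)).
$$
Its singular fibers lie over the vertices, and have type $I_{2e}$. Hence $S_\lambda$ is simply connected with Euler number $6\deg\lambda$, and
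\begin{equation}\label{eq:num}
b_2(S_\lambda)=6\deg\lambda-2,\qquad 2p_g(S_\lambda)=\deg\lambda-2.
\end{equation}

Let $B\subset\P^1$ be the complement of the vertices. Let $\VVV$ be the local system on $B$ of the first homology groups of the fibers, with the intersection pairing $\langle\ ,\ \rangle$. Near each vertex $p$, we choose a vanishing cycle $a_p$. It is a single-valued section of $\VVV$, since the local monodromy is unipotent.

Let $\Delta$ be a triangle with vertices $p,q,s$. Over $\Delta$, the cycles $a_p,a_q,a_s$ lie above three paths in the $x$-line from $\lambda(t)$ to $0$, $1$, $\infty$ that meet only at $\lambda(t)$. Hence any two of them form a basis, and all relations among them are multiples of a relation
$$
\ve(\Delta,p)\,a_p+\ve(\Delta,q)\,a_q+\ve(\Delta,s)\,a_s=0\qquad(\ve=\pm1).
$$
We fix these signs for each $\Delta$, and put $\ve(\Delta,p)=0$ if $p$ is not a vertex of $\Delta$. If $\Delta$ and $\Delta'$ are the two triangles along an edge with ends $p,q$, then
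\begin{equation}\label{eq:flip}
\ve(\Delta,p)\,\ve(\Delta,q)=-\ve(\Delta',p)\,\ve(\Delta',q).
\end{equation}
Indeed, the vanishing cycles of their third vertices differ, up to sign, by the monodromy of the Legendre family around $\lambda(p)$. This monodromy preserves no line other than that of $a_p$, so the two cycles are not proportional.

\begin{proposition}\label{prop:T}
The surface $S_\lambda$ is admissible, and $T(S_\lambda)$ is isomorphic to
$$
\Lambda(\lambda):=\Bigl\{\,(x_\Delta)\in\bigoplus_\Delta\Z\Bigm|\sum_\Delta\ve(\Delta,p)\,x_\Delta=0\text{ for every vertex }p\,\Bigr\}
$$
with the quadratic form $\sum x_\Delta^2$.
\end{proposition}
\begin{proof}
Let $U\subset S_\lambda$ be the part over $B$, and $D$ its complement. Let $\Lambda\subset H_2(S_\lambda,\Z)$ be the orthogonal complement of the section and the components of $D$. By the exact sequence
$$
H_2(U,\Z)\to H_2(S_\lambda,\Z)\to H^2(D,\Z),
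$$
the image of $H_2(U,\Z)$ is $\Z\Phi\oplus\Lambda$. Since $B$ retracts to a graph, we also have $H_2(U,\Z)/\Z\Phi=H_1(B,\VVV)$. Thus $\Lambda$ is the quotient of $H_1(B,\VVV)$ by the radical of its intersection form.

Draw a small circle around each vertex. In each $\Delta$, let $\theta_\Delta$ be a tripod from an interior point to the three circles, with coefficient $\ve(\Delta,p)a_p$ on the leg toward $p$. We call a cycle \emph{special} if it is the sum of $\sum x_\Delta\theta_\Delta$ and chains on the circles, the chain around $p$ having coefficients in $\Z a_p$. A vector $(x_\Delta)$ comes from a special cycle if and only if it belongs to $\Lambda(\lambda)$.

Every class in $H_1(B,\VVV)$ contains a special cycle. To see this, represent it on the dual graph of $\KKK(\lambda)$. The coefficient of the dual edge crossing an edge $pq$ is $\mu a_p+\nu a_q$ with $\mu,\nu\in\Z$. Push the part $\mu a_p$ onto the two legs toward $p$ and the arc between them, and do the same for $q$. The legs in each triangle then carry multiples of the three vanishing cycles with sum zero, that is, a multiple of $\theta_\Delta$.

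We intersect two special cycles after moving one of them slightly. The crossings near a circle contribute nothing, because their coefficients are proportional. In $\Delta$, we can arrange that the two tripods have exactly one other crossing. Up to a sign independent of $\Delta$, it contributes
$$
x_\Delta x'_\Delta\,\langle\ve(\Delta,p)a_p,\ \ve(\Delta,q)a_q\rangle,
$$
where $p,q$ are any two vertices that are consecutive in the counterclockwise order. The last factor is $\pm1$. It takes the same value on adjacent triangles by~\eqref{eq:flip}, since they order their common vertices oppositely. Hence $\Lambda$ is $\Lambda(\lambda)$ with the form $\pm\sum x_\Delta^2$.

As $\Lambda\supset T(S_\lambda)$ and $p_g>0$, the sign is positive. By the Hodge index theorem, $\Lambda$ then contains no non-zero algebraic class. Therefore $\Lambda=T(S_\lambda)$, and (a1) holds. By~\eqref{eq:num}, we have $r=2p_g=\deg\lambda-2$ and $\dim N(S_\lambda)=5\deg\lambda$. Thus (a2) and (a3) hold.
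\end{proof}

\section{Lattices that remember a graph}\label{sec:graph}
We put
$$
j(z):=\frac{4(z^2-z+1)^3}{27z^2(z-1)^2}.
$$
Let $\gamma$ be a Belyi map, and put $\beta:=j\circ\gamma$. Then $\beta$ is a Belyi map with poles of even order, and $\KKK(\beta)$ is the barycentric subdivision of $\KKK(\gamma)$. The points over $0$, $1$ and $\infty$ are the \emph{centers} of the triangles, the \emph{midpoints} of the edges, and the vertices of $\KKK(\gamma)$, which we call \emph{corners}. The graph
$$
G(\gamma):=\beta^{-1}([-\infty,0])
$$
joins the center of each triangle to its three corners. It is bipartite and has no multiple edges. Centers have degree $3$, and corners have even degree.

\begin{proposition}\label{prop:graph}
Let $\gamma$ and $\gamma'$ be Belyi maps of the same degree, and let $\nu$ be an odd integer that is sufficiently large in terms of this degree. If the lattices $\Lambda((j\circ\gamma)^\nu)$ and $\Lambda((j\circ\gamma')^\nu)$ are isomorphic, then the abstract graphs $G(\gamma)$ and $G(\gamma')$ are isomorphic.
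\end{proposition}
\begin{proof}
We put $d:=\deg\beta$, $\nu=2m+1$ and $\Lambda:=\Lambda(\beta^\nu)$. Primes indicate the corresponding objects for $\gamma'$.

First we make $\Lambda$ explicit. The inverse image of $\C\setminus[0,\infty)$ under $\beta$ consists of $d$ sheets, one around each edge $cp$ of $G(\gamma)$. A sheet is a quadrilateral whose vertices are the center $c$, the corner $p$ and two distinct midpoints. The rays $\arg\beta\in(\pi/\nu)\Z$ divide it into $2\nu$ triangles of $\KKK(\beta^\nu)$, all of which have $c$ and $p$ as vertices. The first and the last have the two midpoints as their third vertices. We call them \emph{outer} triangles, and denote by $w\in\Z^{2d}$ the coordinates of all outer triangles.

The other triangles of the sheet form $2m$ consecutive pairs. A pair $\Delta,\Delta'$ surrounds a vertex $s$ of valence $2$, at which $\beta$ is a $\nu$-th root of unity other than $1$. Normalize the signs so that $\ve(\Delta,s)=\ve(\Delta',s)$. The equation at $s$ is then $x_{\Delta'}=-x_\Delta$. By~\eqref{eq:flip}, the pair contributes $2\ve(\Delta,c)x_\Delta$ to the equation at $c$, and $2\ve(\Delta,p)x_\Delta$ to that at $p$. Consecutive pairs share an edge from $c$ to $p$, so the product $\ve(\Delta,c)\ve(\Delta,p)$ alternates from pair to pair.

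Let $I$ be the set of all pairs, and put $y_i:=\ve(\Delta,c)x_\Delta$ for $i\in I$. We have shown that $\Lambda$ consists of the vectors $(y,w)\in\Z^I\oplus\Z^{2d}$ satisfying
\begin{equation}\label{eq:lat}
2\sum_{i\in I}A_{qi}\,y_i+\sum_{\Delta\text{ outer}}\ve(\Delta,q)\,w_\Delta=0
\end{equation}
for every center, corner or midpoint $q$, with the form $2|y|^2+|w|^2$. Each edge $cp$ gives $m$ columns of the matrix $A$ equal to $[c]+[p]$ and $m$ columns equal to $[c]-[p]$. We call a set of $m$ indices with equal columns a \emph{block}.

Next we find the vectors of norm $4$. If $|y|^2=2$, then $w=0$, and $y$ is the difference of two basis vectors in one block. If $|y|^2=1$, then $w$ has two entries $\pm1$. By~\eqref{eq:lat} modulo $2$, the two outer triangles would have the same three vertices, which is impossible. The remaining vectors have $y=0$. They are orthogonal to those of the first kind, and their number is at most $5^{2d}$. For large $m$, the vectors of the first kind are therefore recognized by the number of vectors of norm $4$ that are not orthogonal to them. They generate a sublattice $R$, which is the orthogonal sum of $2d$ scaled root lattices of type $A_{m-1}$, one for each block.

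Let $g:\Lambda\to\Lambda'$ be an isomorphism. It maps $R$ onto $R'$. An automorphism of $A_{m-1}$ is a permutation of the coordinates up to sign. Hence there are a bijection $i\mapsto i'$ from $I$ to $I'$ and signs such that each integral linear function
$$
\phi_i:=y'_{i'}\circ g\mp y_i
$$
vanishes on $R$. We claim that $\phi_i=0$.

Let $\Sigma_1,\dots,\Sigma_{2d}$ be the sums of the coordinates over the blocks. The map $(y,w)\mapsto(\Sigma,w)$ identifies $\Lambda/R$ with the kernel of an integer matrix having $4d$ columns and entries of absolute value at most $2$. There are finitely many such kernels, so $\Lambda/R$ has generators with $|\Sigma|^2+|w|^2\le C^2$, where $C$ depends only on $d$. Let $x\in\Lambda$ lift one of them, and let $x^\perp$ be its orthogonal projection to $(R\otimes\Q)^\perp$. The norm of $x^\perp$ is $2|\Sigma|^2/m+|w|^2\le C^2$, and $g(x^\perp)$ has the same norm. The $y$-coordinates of both vectors are constant on blocks, and hence have absolute value at most $C/\sqrt{2m}$. For large $m$, we get
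$$
|\phi_i(x)|=|\phi_i(x^\perp)|\le 2C/\sqrt{2m}<1,
$$
which proves the claim.

Thus $g$ acts on the $y$-coordinates by a signed permutation. It follows that $g$ preserves $|w|^2$, and that this signed permutation carries $\ker A$ onto $\ker A'$. So it matches the orthogonal projections onto the row spaces of $A$ and $A'$.

The rows of $A$ are mutually orthogonal, because the two blocks of an edge have the same size. The row of a vertex $q$ of $G(\gamma)$ has squared length $2m\deg q$. Hence the entry of the projection at $(i_1,i_2)$ is
$$
\sum_q \frac{A_{qi_1}A_{qi_2}}{2m\deg q}.
$$
The two ends of an edge have different degrees. This entry is therefore non-zero exactly when the edges belonging to $i_1$ and $i_2$ have a common vertex. In a bipartite graph without multiple edges, pairwise meeting edges have a common vertex. As all degrees are at least $2$, the maximal subsets of $I$ on which all the entries are non-zero correspond bijectively to the vertices of $G(\gamma)$. Two vertices are adjacent if and only if their subsets meet. Hence $i\mapsto i'$ induces an isomorphism of the graphs.
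\end{proof}

\section{A threefold attached to a number field}\label{sec:field}
Let $F=\Q(\alpha)$ with $\alpha\ne0,1$. We adapt an argument of Lenstra (see~\cite{Schneps}). Let $g\in F[t]$ be a polynomial with derivative
$$
t^3(t-1)^2(t-\alpha).
$$
By Belyi's construction~\cite{Belyi}, there is a non-constant $\varphi\in\Q[z]$ that maps the critical values of $g$, and has its own finite critical values, in $\{0,1\}$. We put
$$
\gamma_0:=\varphi\circ g\quad\text{and}\quad\gamma:=j\circ\gamma_0.
$$
Both are Belyi maps defined over $F$.

\begin{lemma}\label{lem:field}
If the graphs $G(\gamma^\sigma)$ and $G(\gamma^\tau)$ are isomorphic, then $\sigma|F$ and $\tau|F$ are equal or complex conjugate.
\end{lemma}
\begin{proof}
An isomorphism of the graphs sends centers to centers, because of the degrees. The decomposition $\KKK(\gamma^\sigma)$ is a simplicial complex, being the barycentric subdivision of the regular cell complex $\KKK(\gamma_0^\sigma)$. It is thus determined by the incidences of its triangles and vertices, and we get $\KKK(\gamma^\sigma)\cong\KKK(\gamma^\tau)$.

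An isomorphism of decompositions of the form $\KKK(\lambda)$ permutes the three fibers over $0,1,\infty$, as one sees by passing from a triangle to its neighbors. For $\gamma^\sigma$ and $\gamma^\tau$, the vertices over $0$ and $1$ have valences $6$ and $4$, while the point $\infty$ has valence $4\deg\gamma_0>6$. Hence the three fibers are preserved, and we obtain $\KKK(\gamma_0^\sigma)\cong\KKK(\gamma_0^\tau)$. For these two polynomials, the fiber over $\infty$ is the only one consisting of a single point, since they have at least three finite critical points. Therefore there is a homeomorphism $\psi$ of $\P^1$, fixing $\infty$, such that $\gamma_0^\tau\circ\psi$ is $\gamma_0^\sigma$ or $1-\gamma_0^\sigma$, or the complex conjugate of one of these. In particular, $\psi$ is holomorphic or anti-holomorphic.

Composing $\tau$ with the complex conjugation if necessary, we may assume that $\psi$ is an affine map. The inner factor of a composite polynomial is determined by its degree, up to an affine change of its values: one takes the polynomial part of the appropriate root of the composite at $\infty$. Hence $g^\tau\circ\psi$ and $g^\sigma$ have the same critical points with the same multiplicities. Thus $\psi$ fixes $0$ and $1$, and sends $\sigma(\alpha)$ to $\tau(\alpha)$. So $\psi$ is the identity, and $\sigma(\alpha)=\tau(\alpha)$.
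\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
Take an odd integer $\nu$ as in Proposition~\ref{prop:graph}, and put $\lambda:=(j\circ\gamma)^\nu$ and $S:=S_\lambda$. Every conjugate $S^\sigma=S_{\lambda^\sigma}$ is admissible by Proposition~\ref{prop:T}. Let $X$ be a threefold over $\Qbar$ associated with $S$ (Lemma~\ref{lem:exist}). The absence of rational curves is preserved by conjugation. Hence $X^\sigma$ is associated with $S^\sigma$, and (i) follows.

Under the hypothesis of (ii), the lattices $T(S^\sigma)$ and $T(S^\tau)$ are similar by Theorem~\ref{thm:main}. They are positive-definite. They have the same discriminant, because they are the orthogonal complements of isomorphic N\'eron--Severi lattices in unimodular lattices. Hence they are isomorphic. By Propositions~\ref{prop:T} and~\ref{prop:graph}, we have $G(\gamma^\sigma)\cong G(\gamma^\tau)$, and Lemma~\ref{lem:field} completes the proof.
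\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:intro}]
Choose a number field $F$ on which $\sigma$ agrees with neither the identity nor the complex conjugation, and take the product of the threefold of Theorem~\ref{thm:intro} with $\P^{n-3}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Abelson}
H.~Abelson, \emph{Topologically distinct conjugate varieties with finite fundamental group}, Topology \textbf{13} (1974).

\bibitem{BHPV}
W.~Barth, K.~Hulek, C.~Peters and A.~Van de Ven, \emph{Compact complex surfaces}, second edition, Springer, 2004.

\bibitem{BCG}
I.~Bauer, F.~Catanese and F.~Grunewald, \emph{Faithful actions of the absolute Galois group on connected components of moduli spaces}, Invent. Math. \textbf{199} (2015).

\bibitem{Belyi}
G.~V.~Belyi, \emph{On Galois extensions of a maximal cyclotomic field}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{43} (1979).

\bibitem{Brotbek}
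D.~Brotbek, \emph{On the hyperbolicity of general hypersurfaces}, Publ. Math. IH\'ES \textbf{126} (2017).

\bibitem{Charles}
F.~Charles, \emph{Conjugate varieties with distinct real cohomology algebras}, J. Reine Angew. Math. \textbf{630} (2009).

\bibitem{Degtyarev}
A.~Degtyarev, \emph{Transcendental lattice of an extremal elliptic surface}, J. Algebraic Geom. \textbf{21} (2012).

\bibitem{Freedman}
M.~H.~Freedman, \emph{The topology of four-dimensional manifolds}, J. Differential Geom. \textbf{17} (1982).

\bibitem{GJ}
G.~Gonz\'alez-Diez and A.~Jaikin-Zapirain, \emph{The absolute Galois group acts faithfully on regular dessins and on Beauville surfaces}, Proc. London Math. Soc. \textbf{111} (2015).

\bibitem{KM}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem{Mumford}
D.~Mumford, \emph{The topology of normal singularities of an algebraic surface and a criterion for simplicity}, Publ. Math. IH\'ES \textbf{9} (1961).

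\bibitem{Schneps}
L.~Schneps, \emph{Dessins d'enfants on the Riemann sphere}, in: The Grothendieck theory of dessins d'enfants, London Math. Soc. Lecture Note Ser. \textbf{200}, 1994.

\bibitem{Schreieder}
S.~Schreieder, \emph{Multiplicative sub-Hodge structures of conjugate varieties}, Forum Math. Sigma \textbf{2} (2014).

\bibitem{Serre}
J.-P.~Serre, \emph{Exemples de vari\'et\'es projectives conjugu\'ees non hom\'eomorphes}, C. R. Acad. Sci. Paris \textbf{258} (1964).

\bibitem{Shimada}
I.~Shimada, \emph{On arithmetic Zariski pairs in degree $6$}, Adv. Geom. \textbf{8} (2008).

\bibitem{Shioda}
T.~Shioda, \emph{On elliptic modular surfaces}, J. Math. Soc. Japan \textbf{24} (1972).

\bibitem{Voisin1}
C.~Voisin, \emph{On the homotopy types of compact K\"ahler and complex projective manifolds}, Invent. Math. \textbf{157} (2004).

\bibitem{Voisin2}
C.~Voisin, \emph{On the homotopy types of K\"ahler manifolds and the birational Kodaira problem}, J. Differential Geom. \textbf{72} (2006).

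\end{thebibliography}

\end{document}
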